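# Long-term investment with arbitrary memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve three long-horizon portfolio problems: maximizing the growth rate of power utility, maximizing the probability of beating a benchmark, and minimizing the probability of falling short of it. The market is Gaussian, may be incomplete, and has an arbitrary square-integrable memory kernel. All three answers are transforms of one spectral measure. Under long memory the probabilities decay at the slower speed $T^{2-2H}$, and we find the exact rates. Two ingredients hold in every arbitrage-free semimartingale market: a duality theorem for shortfall probabilities, and the existence of one portfolio that is asymptotically optimal for all risk aversions and all benchmarks at once.

## 1. The problems and previous results

Let $S$ be a semimartingale of discounted prices. Let $\mathcal X$ be the set of wealth processes $X=1+\int H\,dS$ with $X>0$ and $X_->0$. We assume that there is a strictly positive process $Y$, with $Y_0=1$, such that $YX$ is a supermartingale for every $X\in\mathcal X$. This is the weak no-arbitrage condition NUPBR [KK]. Put

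$$V_T(\alpha)=\sup_{X}E X_T^\alpha\quad(0<\alpha<1),\qquad V_T(\alpha)=\inf_{X}EX_T^\alpha\quad(\alpha<0),$$

$$p_T^+(c)=\sup_X P(X_T\ge e^{cT}),\qquad p_T^-(c)=\inf_X P(X_T\le e^{cT}).$$

We want the exponential rates of these quantities as $T\to\infty$. A process $X\in\mathcal X$ *attains* a rate if the same limit holds with $X$ in place of the supremum or infimum. It then solves the corresponding infinite-horizon problem, whether that is posed with $\liminf$ or $\limsup$.

**Markets with memory.** Inoue and Nakano [IN] treat a complete market with kernels $-p_je^{-(p_j+q_j)t}$, $p_j\ge0$. They solve the utility problem for $\alpha$ above a threshold $\alpha^*$, and the outperformance problem by nearly optimal sequences. A sequel [IN2] stays within the same two-parameter model. These kernels admit a finite-dimensional Markov state.

For general kernels there are finite-horizon results: expansions [CR], affine Volterra models [AD], mean–variance selection [AMP], and exponential utility [D1]. Dolinsky [D2] finds the long-run exponential-utility rate for an Ornstein–Uhlenbeck price observed with delay.

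**Markov factor models.** The utility problem is treated in [BP, FS, KN, GR], and the shortfall problem in [HNS, N, PS]. Puhalskii [Pu] treats all three problems for nondegenerate mean-reverting diffusions. These works use Riccati or ergodic Bellman equations, and their portfolios depend on $\alpha$ or $c$.

**General markets.** Pham [P1; P2, Theorem 3.1] proved that the outperformance rate is the Legendre transform of the utility rate, for benchmarks in the range of its derivative. His survey also states an abstract shortfall duality, but refers for the proof to [N], which treats diffusions. In information theory the analogous results are Hoeffding bounds for composite hypotheses; see [FH].

To my knowledge, none of the three long-horizon problems had been solved for general memory kernels. Theorems 1–3 solve them. Theorems 4(i) and 5 are the new model-free results.

## 2. Results

A prime denotes transposition. The *spectral measure* of a self-adjoint operator $A$ at a vector $x$ integrates $g$ to $\langle x,g(A)x\rangle$. We identify kernels with integral operators and write $\|\cdot\|_2$ for the Hilbert–Schmidt norm.

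### 2.1 Gaussian markets

Let $W$ be a $d$-dimensional Brownian motion with time set $J=[0,\infty)$ or $J=\mathbb R$. Its increments generate the investor's filtration. Let $\Pi$ be an $n\times d$ matrix with $\Pi\Pi'=I$. The normalized excess returns are

$$dR_t=\theta_t\,dt+\Pi\,dW_t,\qquad \theta_t=m(t)+\int_{s\in J,\ s<t}k(t,s)\,dW_s,\qquad t\ge0 .$$

Here $m$ and $k$ are deterministic and square integrable over $0\le t\le T$ for every $T$, and $k(t,s)=0$ for $s>t$.

Prices follow $dS=\operatorname{diag}(S)\Gamma\,dR$, where $\Gamma$ is any continuous, adapted, invertible volatility matrix. The wealth processes are therefore

$$X^h=\exp\Big(\int h'\,dR-\tfrac12\int|h|^2dt\Big),$$

and $Y=1/X^\theta$ is a deflator. The market is incomplete if $d>n$.

Let $J_T=J\cap(-\infty,T]$. Define $G_T=\Pi+k$, an operator from $L^2(J_T;\mathbb R^d)$ to $L^2([0,T];\mathbb R^n)$. Then $\Sigma_T=G_TG_T^*$ is the covariance operator of returns:

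$$\operatorname{Var}\int_0^T\varphi'\,dR=\langle\varphi,\Sigma_T\varphi\rangle .$$

The operator $\Sigma_T-I$ is Hilbert–Schmidt. The norms $\sigma_T=\|\Sigma_T\|$ increase to a limit $\sigma\in[1,\infty]$.

Fix $\lambda\in\mathbb R^n$ and **any** $K\in L^2(\mathbb R_+;\mathbb R^{n\times d})$. Put $k^0(t,s)=K(t-s)1_{0<s<t}$. We make two assumptions.

* **(A1)** On the horizon $T$, $\ \|m-\lambda\|^2+\|k-k^0\|_2^2=o(T)$.
* **(A2)** The spectral measure of $\Sigma_T$ at the constant function $\lambda/\sqrt T$ converges weakly on $[0,\infty]$ to a measure $\mu$.

The first is asymptotic stationarity. Given the first, the second is necessary for the utility rates to exist, as Section 6 shows.

Write $\hat K(\omega)=\int_0^\infty e^{-i\omega t}K(t)\,dt$, and set

$$G=\Pi+\hat K,\qquad f=GG^*,\qquad f_{\max}=\operatorname{ess\,sup}\|f\|.$$

Thus $f$ is the spectral density of stationary returns. There are three basic examples, each with $m(t)\to\lambda$.

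* **(E1) Whole past observed:** $J=\mathbb R$ and $k(t,s)=K(t-s)$.
* **(E2) Deterministic initial state:** $k=k^0$. This includes stable linear Gaussian factor models.
* **(E3) Observation starts at time 0.** Let $dO=y_t\,dt+dW$, where $y_t=\int_{-\infty}^tK^O(t-s)\,dW_s$ and $K^O\in L^2$. Suppose the increments of $O$ on $(-\infty,0]$ generate those of $W$. Let $dR=m\,dt+\Pi\,dO$ and $K=\Pi K^O$. At time $t$ the investor knows only the increments of $O$ on $[0,t]$. This is the information structure of [IN].

**Proposition 1.** *Each example is a Gaussian market satisfying (A1), with $\sigma=f_{\max}$. Assumption (A2) holds in the following cases.*

1. *If $\lambda=0$, then $\mu=0$.*
2. *If $f$ is continuous at $0$ in (E1) or (E3), or if $K\in L^1$ in (E2), then $\mu$ is the spectral measure of $f(0)$ at $\lambda$.*
3. *If $f(\omega)^{-1}\to0$ as $\omega\to0$ in (E1) or (E3), then $\mu=|\lambda|^2\delta_\infty$.*

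On $L^2(\mathbb R_+)$ define $\mathcal Gv=\Pi v+K*v$, with its maximal domain. This operator is closed, because it is continuous into $L^2_{\rm loc}$. It is densely defined: in the frequency variable its domain contains $\phi H^2$, where $\phi$ is outer with modulus $1/(1+|\hat K|)$.

Let $\nu_K$ be the sum of the spectral measures of $\mathcal G\mathcal G^*$ at the columns of $K$. Define

$$\nu=\mu+\nu_K,\qquad \Lambda(\alpha)=\frac\alpha2\int_{[0,\infty]}\frac{\nu(dx)}{1-\alpha x}.$$

**Theorem 1 (arbitrary memory).** *Assume (A1) and (A2).*

*(a) For $\alpha<0$ and for $0<\alpha<1/\sigma$, $\ \lim T^{-1}\log V_T(\alpha)=\Lambda(\alpha)$. For $1/\sigma<\alpha<1$, $V_T(\alpha)=\infty$ for all large $T$.*

*(b) For every $c\in\mathbb R$,*
$$\lim T^{-1}\log p_T^+(c)=-\sup_{0<\alpha<1/\sigma}\{\alpha c-\Lambda(\alpha)\}.$$
*If $\sigma=\infty$, the limit is $0$.*

*(c) For every $c\ne\frac12\nu(\{0\})$,*
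$$\lim T^{-1}\log p_T^-(c)=-\sup_{\alpha<0}\{\alpha c-\Lambda(\alpha)\}.$$

*(d) A single wealth process attains all these rates.*

In the main cases the memory term is an elementary integral.

**Theorem 2 (closed form).** *Suppose $K(t)=\kappa(t)C$, where the constant matrix $C$ satisfies $CC'=I$ and $C\Pi'\Pi C'=\rho^2I$. Then for $\alpha<1/f_{\max}$,*

$$\frac\alpha2\int\frac{\nu_K(dx)}{1-\alpha x}=-\frac{1-\alpha}{4\pi(1-\alpha+\alpha\rho^2)}\int_{\mathbb R}\Big[\log\det\frac{I-\alpha f}{1-\alpha}+\frac{2\alpha}{1-\alpha}\operatorname{Re}\operatorname{tr}(\hat K\Pi')\Big]d\omega. \tag{1}$$

The hypothesis holds whenever $d=n$, with $\rho=1$. It also holds whenever one scalar noise drives $\theta$, with any correlation to the returns. This covers fractional Ornstein–Uhlenbeck Sharpe ratios with any Hurst index. Formula (1) is of Szegő type, and its prefactor contains Zariphopoulou's distortion power [Z].

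**Theorem 3 (long memory).** *In (E1) or (E3), let $f$ be bounded outside every neighbourhood of $0$. Suppose $|\omega|^{2H-1}f(\omega)\to F$ as $\omega\to0$, where $F$ is positive definite and $\frac12<H<1$. Define $\mathcal R$ on $L^2([0,1];\mathbb R^n)$ and the function $\Psi$ by*

$$\langle\varphi,\mathcal R\varphi\rangle=\int\hat\varphi^*F\hat\varphi\,|\omega|^{1-2H}\frac{d\omega}{2\pi},\qquad \Psi(a)=\frac a2\Big(\|K\|^2+\langle\lambda,(I-a\mathcal R)^{-1}\lambda\rangle\Big).$$

*Then*

$$\lim\frac{\log p_T^+(c)}{T^{2-2H}}=-\sup_{0<a<1/\|\mathcal R\|}\{ac-\Psi(a)\}\qquad(c\in\mathbb R),$$

$$\lim\frac{\log p_T^-(c)}{T^{2-2H}}=-\sup_{a<0}\{ac-\Psi(a)\}\qquad(c\ne\tfrac12\|K\|^2).$$

*The wealth process of Theorem 1(d) attains these rates too.*

Let $\bar c=\frac12(\|K\|^2+|\lambda|^2)$ be the log-optimal growth rate. Long memory produces three regimes.

* For $c<\frac12\|K\|^2$, shortfall is exponentially unlikely, and the exponent does not depend on the risk premium $\lambda$.
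* For $\frac12\|K\|^2<c<\bar c$, the best shortfall probability decays only at speed $T^{2-2H}$.
* For $c>\bar c$, the best outperformance probability decays at speed $T^{2-2H}$.

**The Inoue–Nakano model.** This is (E3) with $\Pi=I$ and $K=\operatorname{diag}(-p_je^{-b_jt})$, where $b_j=p_j+q_j$. The diagonal entries of $f$ are $(\omega^2+q_j^2)/(\omega^2+b_j^2)$. Since $\int\log\frac{\omega^2+A^2}{\omega^2+b^2}\,d\omega=2\pi(A-b)$, Theorem 2 gives

$$\Lambda(\alpha)=\frac12\sum_j\Big[\frac{\alpha b_j^2\lambda_j^2}{b_j^2-\alpha q_j^2}+b_j-\alpha q_j-\sqrt{(1-\alpha)(b_j^2-\alpha q_j^2)}\Big].$$

This is the formula of [IN] in discounted form. It now holds, with an optimal portfolio, for all $p_j>-q_j$ and all nonzero $\alpha<\min(1,\min_jb_j^2/q_j^2)$. The threshold $\alpha^*$ disappears.

If some $p_j<0$, the extension to all $\alpha<1$ sought in [IN, Remarks 2.6 and 3.8] is false, because the value becomes infinite. The outperformance problem that motivated that extension is nevertheless solved by Theorem 1(b).

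### 2.2 General markets

**Theorem 4 (duality at any speed).** *Let $\tau_T\in(0,1]$ and $s_T=\tau_TT\to\infty$. Suppose that*
$$\Psi(a)=\lim s_T^{-1}\log V_T(a\tau_T)$$
*exists, is finite, and is differentiable on an interval $\mathcal I$. Put $\Psi^*(c)=\sup_{a\in\mathcal I}\{ac-\Psi(a)\}$.*

*(i) If $\mathcal I=(-\infty,0)$, then $s_T^{-1}\log p_T^-(c)\to-\Psi^*(c)$ for every $c\neq\Psi'(-\infty)$.*

*(ii) If $\mathcal I=(0,\bar a)$, then $s_T^{-1}\log p_T^+(c)\to-\Psi^*(c)$ for every $c<\Psi'(\bar a-)$.*

*The market may depend on $T$.*

Part (ii) is Pham's argument at a general speed.

**Theorem 5 (one portfolio for every criterion).** *There is $X^\circ\in\mathcal X$ with the following property. Let $c\in\mathbb R$, $\varepsilon>0$, and let $\beta<\alpha<1$ be nonzero. For all large $T$, with $N=\lfloor T\rfloor$,*

$$P(X_T^\circ\ge e^{cT})\ge\tfrac12p_N^+(c+\varepsilon),\qquad P(X_T^\circ\le e^{cT})\le p_N^-(c+\varepsilon)+e^{-N^2},$$

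$$\alpha^{-1}\log E(X_T^\circ)^\alpha\ge\min\{\beta^{-1}\log V_N(\beta),\,N^2\}-\varepsilon T .$$

Consequently $X^\circ$ attains each optimal rate wherever that rate is continuous in $\alpha$ or $c$. For the probabilities this holds at every speed $T^r$ with $0<r\le1$. The portfolio is a buy-and-hold mixture in the spirit of Cover [C]. We do not claim that it is time-homogeneous.

## 3. Proof of Theorem 5

Fix an integer $N\ge1$. For each rational $c$ and each nonzero rational $\alpha<1$, choose wealth processes, stopped at $N$, that satisfy respectively

$$P(X_N\ge e^{cN})\ge\tfrac12p_N^+(c),\qquad P(X_N\le e^{cN})\le p_N^-(c)+e^{-N^2},$$

$$\alpha^{-1}\log EX_N^\alpha\ge\min\{\alpha^{-1}\log V_N(\alpha),N^2\}-1 .$$

Enumerate these criteria by $i\ge1$, independently of $N$, and call the chosen processes $X^{i,N}$. Put

$$X^\circ=\sum_{i,N}w_{i,N}X^{i,N},\qquad w_{i,N}=\frac{2^{-i}}{N(N+1)} .$$

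We check that $X^\circ\in\mathcal X$. Burkholder's inequality [Me] states that a nonnegative supermartingale $Z$ satisfies $P(\sup|\int H\,dZ|>\eta)\le \mathrm{const}\cdot EZ_0/\eta$ for every predictable $|H|\le1$. Apply it to $Y$ times a difference of partial sums. It shows that $Y$ times the partial sums is Cauchy in the semimartingale topology.

That topology is complete, and multiplication by $1/Y$ is continuous [E]. Stochastic integrals against $S$ form a closed set [M]. Hence $X^\circ=1+\int H\,dS$. It dominates $w_{1,1}X^{1,1}$, so it belongs to $\mathcal X$.

For $N=\lfloor T\rfloor$ we have $X_T^\circ\ge w_{i,N}X_N^{i,N}$. For fixed $i$, $\log w_{i,N}=O(\log T)$. A rational level in $(c,c+\varepsilon)$ now gives the two probability bounds. A nonzero rational exponent in $(\beta,\alpha)$ gives the third bound, because power means increase with the exponent. ∎

## 4. Proof of Theorem 4

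For $\alpha>0$, $\log V_T$ is a supremum of convex functions. For $\alpha=t_0\alpha_0+t_1\alpha_1$, a convex combination of negative exponents, we follow [P2]. The wealth $X=\sum_i(t_i\alpha_i/\alpha)X^i$ satisfies $X^\alpha\le\prod_i(X^i)^{t_i\alpha_i}$, and Hölder's inequality gives convexity again. So $\Psi$ is convex and $C^1$.

Markov's inequality gives $\limsup s_T^{-1}\log p_T^\pm(c)\le-\Psi^*(c)$.

For the lower bounds, fix $a\in\mathcal I$ and put $\alpha=a\tau_T$ and $c_a=\Psi'(a)$. For another $b\in\mathcal I$, put $\beta=b\tau_T$.

**Step 1: an optimizer when $a<0$.** Take a minimizing sequence for $V_T(\alpha)$. After passing to forward convex combinations [DS, Lemma A1.1], we may assume $X_T^j\to\xi$ almost surely. Fatou's lemma gives $EY_T\xi\le1$ and $E\xi^\alpha\le V_T(\alpha)\le 1$. In particular $0<\xi<\infty$.

Let $X\in\mathcal X$ and $0\le\eta<1$. Apply bounded convergence to the wealths $(1-\delta)((1-\eta)X^j+\eta X)+\delta$, and then let $\delta\downarrow0$. This yields

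$$E\big((1-\eta)\xi+\eta X_T\big)^\alpha\ge V_T(\alpha),$$

with equality at $\eta=0$. The pointwise difference quotients decrease as $\eta\downarrow0$, and for $\eta\le\frac12$ they are at most $2^{1-\alpha}\xi^\alpha$. By monotone convergence, the measure $dQ=\xi^\alpha\,dP/E\xi^\alpha$ satisfies

$$E^Q[X_T/\xi]\le1\qquad\text{for all }X\in\mathcal X. \tag{2}$$

**Step 2: a moment bound.** For negative exponents, optimality bounds the other moments of $\xi$ from below. We need bounds from above, and (2) supplies them.

Put $r=1/(1-\beta)$ and $Z=X_T/\xi$. Since $\beta r+1-r=0$, Hölder's inequality and (2) give

$$E^Q\xi^{(\beta-\alpha)r}=E^Q\big[(\xi^{-\alpha}X_T^\beta)^rZ^{1-r}\big]\le\big(EX_T^\beta/V_T(\alpha)\big)^r .$$

Taking the infimum over $X$, we obtain in particular

$$E^Q\xi^{(\beta-\alpha)r}\le2\big(V_T(\beta)/V_T(\alpha)\big)^r. \tag{3}$$

When $a>0$, let $\xi$ instead be a terminal wealth with $E\xi^\alpha\ge\frac12V_T(\alpha)$, and define $Q$ by the same formula. Then (3) holds directly with $r=1$.

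**Step 3: concentration.** Put $L_T=T^{-1}\log\xi$. In both cases $r\ge1/(1+|b|)$. By (3) and Markov's inequality, for every $\eta>0$,

$$Q\big((b-a)L_T>\Psi(b)-\Psi(a)+\eta\big)\to0 .$$

Take $b$ close to $a$ on either side. It follows that $Q(A_T)\to1$ for $A_T=\{|L_T-c_a|<\varepsilon\}$. On $A_T$,

$$dP/dQ\ge\tfrac12V_T(\alpha)\,e^{-(ac_a+|a|\varepsilon)s_T}.$$

If $a>0$, then $\xi\ge e^{(c_a-\varepsilon)T}$ on $A_T$. If $a<0$, then (2) gives, uniformly in $X\in\mathcal X$,

$$Q\big(A_T\cap\{X_T\le e^{(c_a+2\varepsilon)T}\}\big)\ge Q(A_T)-e^{-\varepsilon T}.$$

Letting $\varepsilon\downarrow0$, we conclude that

$$\liminf s_T^{-1}\log p_T^\pm(c)\ge\Psi(a)-ac_a=-\Psi^*(c_a). \tag{4}$$

This holds for $c<c_a$ in case (ii), and for $c>c_a$ in case (i).

**Step 4: all levels.** Consider case (i).

* If $c<\Psi'(-\infty)$, then $\Psi^*(c)=\infty$ and the upper bound suffices.
* If $\Psi'(-\infty)<c\le\Psi'(0-)$, let $c_a\uparrow c$ in (4). The function $\Psi^*$ is finite and convex near $c$, hence continuous.
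* If $c>\Psi'(0-)$, let $a\uparrow0$. The right side of (4) tends to $\Psi(0-)\ge-\Psi^*(c)$.

In case (ii), let $c_a\downarrow c$ if $c\ge\Psi'(0+)$, and let $a\downarrow0$ otherwise. ∎

## 5. Exact solution on a finite horizon

A kernel is *causal* if it vanishes for $s>t$. We use Hitsuda's theorem [Hi] in its standard vector form:

> A Gaussian process on a bounded interval has law equivalent to Wiener measure if and only if it equals $B+\int u\,dt$, where $B$ is a Brownian motion, $u_t=\bar u(t)+\int\ell(t,s)\,dB_s$, $\bar u\in L^2$, and $\ell$ is a causal $L^2$ kernel. The process and $B$ then generate the same filtration, and the density is given by Girsanov's formula.

It also applies on $(-\infty,T]$, after a deterministic time change that maps $(-\infty,0]$ onto $(-1,0]$.

Fix $T$. Write $k_s=k(\cdot,s)$ and $\Sigma^s_T=G_T1_{(s,T]}G_T^*$. This is the conditional covariance of returns given $\mathcal F_s$, and $0\le\Sigma_T^s\le\Sigma_T$. For matrix-valued functions, $\langle A,B\rangle$ means $\int A'B\,dt$.

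**Proposition 2.** *For nonzero $\alpha<1/\sigma_T$,*

$$\log V_T(\alpha)=\frac\alpha2\langle m,(I-\alpha\Sigma_T)^{-1}m\rangle+\frac\alpha2\int_{J_T}\operatorname{tr}\langle k_s,(I-\alpha\Sigma_T^s)^{-1}k_s\rangle\,ds. \tag{5}$$

*For $1/\sigma_T<\alpha<1$, $V_T(\alpha)=\infty$.*

*Proof.* We construct a measure $Q$ whose log-optimal wealth $X$ has $X_T^\alpha$ proportional to $dQ/dP$. Related changes of measure appear in [KN, GR, D1]. Define

$$\bar h=(I-\alpha\Sigma_T)^{-1}m,\qquad \bar u=\alpha G_T^*\bar h,$$

$$\eta_s=(I-\alpha\Sigma_T^s)^{-1}k_s,\qquad \ell_s=\alpha1_{(s,T]}G_T^*\eta_s .$$

Then $\bar h=m+G_T\bar u$ and $\eta_s=k_s+G_T\ell_s$. Both $\eta(t,s)=\eta_s(t)$ and $\ell(t,s)=\ell_s(t)$ are causal $L^2$ kernels.

By Hitsuda's theorem there are $Q\sim P$ on $\mathcal F_T$ and a $Q$-Brownian motion $B$ generating the filtration such that

$$dW=u\,dt+dB,\qquad u_t=\bar u(t)+\int\ell(t,s)\,dB_s,\qquad\log\frac{dQ}{dP}=\int u'\,dB+\tfrac12\|u\|^2 .$$

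By stochastic Fubini, $dR=h\,dt+\Pi\,dB$, where

$$h_t=\bar h(t)+\int\eta(t,s)\,dB_s .$$

We show that $h$ is optimal. Set $h_t=0$ for $t<0$, and write $E_s=E^Q[\,\cdot\mid\mathcal F_s]$. The definitions of $\bar u$ and $\ell$ say that, for almost every $s$,

$$u_s=\alpha E_s(G_T^*h)(s)=\alpha\Pi'h_s+\alpha E_s\langle k_s,h\rangle. \tag{6}$$

Let $\Xi=\frac\alpha2\|h\|^2-\frac12\|u\|^2$. Itô's formula and Fubini give $\Xi=E^Q\Xi+\int\zeta'\,dB$, where

$$\begin{aligned}\zeta_s&=E_s\big[\alpha\langle\eta_s,h\rangle-\langle\ell_s,u\rangle\big]\\&=\alpha E_s\langle k_s,h\rangle+E_s\langle\ell_s,\alpha G_T^*h-u\rangle\\&=u_s-\alpha\Pi'h_s .\end{aligned}$$

The last step uses (6) twice, together with the fact that $\ell_s$ is supported on $(s,T]$. Therefore

$$\alpha\log X_T^h-\log\frac{dQ}{dP}=\int(\alpha\Pi'h-u)'\,dB+\Xi=E^Q\Xi$$

is constant. For every $X\in\mathcal X$ it follows that

$$EX_T^\alpha=e^{E^Q\Xi}\,E^Q(X_T/X_T^h)^\alpha .$$

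The ratio $X/X^h$ is a positive $Q$-local martingale starting at $1$. Jensen's inequality shows that $h$ is optimal, for either sign of $\alpha$, and that $\log V_T(\alpha)=E^Q\Xi$.

Finally, $\alpha\|\bar h\|^2-\|\bar u\|^2=\alpha\langle m,\bar h\rangle$ and $\alpha\|\eta_s\|^2-\|\ell_s\|^2=\alpha\operatorname{tr}\langle k_s,\eta_s\rangle$. These give (5).

For a deterministic strategy $\varphi$,

$$\log E(X_T^\varphi)^\alpha=\alpha\langle\varphi,m\rangle+\tfrac\alpha2\langle\varphi,(\alpha\Sigma_T-I)\varphi\rangle .$$

This is unbounded above when $\alpha\sigma_T>1$. ∎

## 6. The long-horizon limit: Theorem 1(a)

Fix $\gamma>0$ and take $\alpha=-\gamma$. For a closed, densely defined operator $L$, projection onto its graph gives

$$\langle x,(I+\gamma LL^*)^{-1}x\rangle=\min_v\big\{\|x+Lv\|^2+\gamma^{-1}\|v\|^2\big\}. \tag{7}$$

The minimizer is $v=-\gamma L^*(I+\gamma LL^*)^{-1}x$.

Let $\mathcal N_T(k)$ be the integral in (5). Applying (7) to each column of each $k_s$ gives

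$$\mathcal N_T(k)=\min_{\ell\text{ causal}}\big\{\|\Pi\ell+k(I+\ell)\|_2^2+\gamma^{-1}\|\ell\|_2^2\big\}. \tag{8}$$

The minimizer is the kernel $\ell$ of Proposition 2.

The next estimate is what allows arbitrary memory. Its constant depends neither on $T$ nor on the kernels.

**Lemma 3.** *For causal $L^2$ kernels $k$ and $\tilde k$,*
$$\big|\mathcal N_T(k)^{1/2}-\mathcal N_T(\tilde k)^{1/2}\big|\le\sqrt{1+\gamma}\,\|k-\tilde k\|_2 .$$

*Proof.* Let $\ell$ be the minimizer for $k$, and put $A=I+\ell$. Since $G_TA=\Pi+\eta$,

$$(I+\gamma G_T^*G_T)A=(I+\gamma\Pi^*\Pi)+\gamma k^*\Pi+(\ell+\gamma G_T^*\eta).$$

Let $\mathcal A$ be the class of Hilbert–Schmidt operators whose kernels vanish for $t>s$. It is closed under products, and under composition with bounded multiplication operators. It contains $\ell^*$ and $k^*\Pi$. By the definition of $\ell$, it also contains $\ell+\gamma G_T^*\eta$. Hence

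$$A^*(I+\gamma G_T^*G_T)A-(I+\gamma\Pi^*\Pi)\in\mathcal A .$$

A self-adjoint element of $\mathcal A$ is zero. The resulting identity, a triangular factorization of Gohberg–Krein type, gives $\|A\|^2\le1+\gamma$.

Now use the same $\ell$ in (8) for $\tilde k$. The triangle inequality gives

$$\mathcal N_T(\tilde k)^{1/2}\le\mathcal N_T(k)^{1/2}+\|\tilde k-k\|_2\|A\| .$$

Exchanging $k$ and $\tilde k$ completes the proof. ∎

**Lemma 4.** *Under (A1), $\ T^{-1}\mathcal N_T(k)\to\int(1+\gamma x)^{-1}\nu_K(dx)$.*

*Proof.* By Lemma 3 we may take $k=k^0$. Let $K_j$ be the columns of $K$. By shift invariance, $\mathcal N_T(k^0)=\sum_j\int_0^Te_j(L)\,dL$, where

$$e_j(L)=\min_{v\in L^2[0,L]}\int_0^L\big(|K_j+\Pi v+K*v|^2+\gamma^{-1}|v|^2\big)dt .$$

Restricting $v$ to a shorter interval shows that $e_j$ is nondecreasing and that $e_j(L)\le e_j(\infty)\le\|K_j\|^2$.

The minimizers, extended by zero, are therefore bounded in $L^2(\mathbb R_+)$. Let $v$ be a weak limit along a sequence $L\to\infty$. On each fixed bounded interval, convolution with $K$ is a bounded operator, so the cost is weakly lower semicontinuous. Thus the cost of $v$ on every bounded interval is at most $\lim_Le_j(L)$.

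It follows that $e_j(L)\uparrow e_j(\infty)$. By (7), $e_j(\infty)=\langle K_j,(I+\gamma\mathcal G\mathcal G^*)^{-1}K_j\rangle$. Cesàro averaging finishes the proof. ∎

By the spectral theorem, (5) can be written as

$$\frac1T\log V_T(\alpha)=\frac\alpha2\int\frac{(\mu_T+\nu_T)(dx)}{1-\alpha x}. \tag{9}$$

Here $\mu_T$ and $\nu_T$ come from the first and second terms of (5). They are positive measures on $[0,\sigma_T]$ and do not depend on $\alpha$.

Their masses are $\|m\|^2/T\to|\lambda|^2$ and $\|k\|_2^2/T\to\|K\|^2$. A finite measure on the compact space $[0,\infty]$ is determined by its mass and its integrals of $(1+\gamma x)^{-1}$, $\gamma>0$. Lemma 4 therefore gives $\nu_T\to\nu_K$ weakly.

Since $\|(I+\gamma\Sigma_T)^{-1}\|\le1$, replacing $m$ by $\lambda$ changes the corresponding integrals of $\mu_T$ by $o(1)$. So (A2) is equivalent to the weak convergence of $\mu_T$, and hence to the convergence of (9) for all $\alpha<0$. The limit of $\mu_T$ is $\mu$.

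We can now pass to the limit in (9) for $\alpha<0$. We can also do so for $0<\alpha<1/\sigma$, because all the measures then live on $[0,\sigma]$. The statement for $\alpha>1/\sigma$ follows from Proposition 2. This proves Theorem 1(a). ∎

## 7. The probabilities: Theorems 1(b)–(d) and 3

Theorem 4(ii) misses large benchmarks when $\Psi'$ is bounded; compare [P2, Remark 3.1]. We remove this restriction by adding a small atom at the top of the spectrum.

**Lemma 5.** *In a Gaussian market, suppose $\tau_T\sigma_T\to\varsigma\in(0,\infty)$. Suppose also that the hypotheses of Theorem 4 hold with $\mathcal I=(0,1/\varsigma)$. Then $s_T^{-1}\log p_T^+(c)\to-\Psi^*(c)$ for every real $c$.*

*Proof.* Markov's inequality gives the upper bound.

Since $\Sigma_T-I$ is compact, there are unit eigenvectors $\varphi_T$ of $\Sigma_T$ whose eigenvalues satisfy $x_T/\sigma_T\to1$. Choose their signs so that $\langle m,\varphi_T\rangle\ge0$. Given $\varepsilon>0$, choose $b_T\in[0,\varepsilon\sqrt T]$ with

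$$(\langle m,\varphi_T\rangle+b_T)^2=\langle m,\varphi_T\rangle^2+\varepsilon^2T .$$

Let $P^\varepsilon$ be the Cameron–Martin shift of $P$ by $v=b_TG_T^*\varphi_T/x_T$. Then $G_Tv=b_T\varphi_T$ and $\|v\|^2\le\varepsilon^2T/x_T$.

Under $P^\varepsilon$ the market has the same kernel and the same wealth processes, but its mean is $m+b_T\varphi_T$. By (5), its limit function is

$$\Psi_\varepsilon(a)=\Psi(a)+\frac{\varepsilon^2a}{2(1-a\varsigma)} .$$

Now $\Psi_\varepsilon'(a)\to\infty$ as $a\uparrow1/\varsigma$. Theorem 4(ii) therefore applies under $P^\varepsilon$ for every $c$, and gives the rate $-\Psi_\varepsilon^*(c)\ge-\Psi^*(c)$.

For $q>1$ and every event $A$, Hölder's inequality gives $P^\varepsilon(A)\le P(A)^{1-1/q}e^{(q-1)\|v\|^2/2}$. Hence

$$(1-1/q)\liminf s_T^{-1}\log p_T^+(c)\ge-\Psi^*(c)-\frac{(q-1)\varepsilon^2}{2\varsigma}.$$

Let $\varepsilon\downarrow0$, and then $q\to\infty$. ∎

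**Proof of Theorem 1(b)–(d).** We have $\Lambda'(\alpha)=\frac12\int(1-\alpha x)^{-2}\nu(dx)$, so $\Lambda'(-\infty)=\frac12\nu(\{0\})$. Part (c) follows from Theorem 4(i). If $\sigma<\infty$, part (b) is Lemma 5 with $\tau_T=1$.

If $\sigma=\infty$, use the deterministic strategy $\sqrt T\varphi_T$, with $\varphi_T$ as above. Its log wealth is normal, with mean at least $-T/2$ and variance $Tx_T$. Since $x_T\to\infty$, it exceeds $cT$ with probability $e^{-o(T)}$.

All the rates are continuous, as extended-real functions, at the stated points. Part (d) follows from Theorem 5. ∎

**Proof of Theorem 3.** In (E1) and (E3) the centred returns have stationary increments, and

$$\langle\varphi,\Sigma_T\varphi\rangle=\int\hat\varphi^*f\hat\varphi\,\frac{d\omega}{2\pi}. \tag{10}$$

Put $\tau_T=T^{1-2H}$, and rescale $L^2[0,T]$ unitarily to $L^2[0,1]$. Then $\tau_T\Sigma_T$ has the form (10) with symbol $\tau_Tf(\omega/T)$. For each $\varepsilon>0$, the hypotheses give

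$$\big\|\tau_Tf(\omega/T)-F|\omega|^{1-2H}\big\|\le\varepsilon|\omega|^{1-2H}+C_\varepsilon\tau_T .$$

The symbol $|\omega|^{1-2H}$ defines a bounded form on $L^2[0,1]$, because it is integrable near $0$ and bounded elsewhere. Hence $\tau_T\Sigma_T\to\mathcal R$ in operator norm. In particular $\tau_T\sigma_T\to\|\mathcal R\|$.

Let $a<1/\|\mathcal R\|$ be nonzero, and put $\alpha=a\tau_T$ in (9). Norm convergence and (A1) give

$$\int\frac{\mu_T(dx)}{1-a\tau_Tx}\to\langle\lambda,(I-a\mathcal R)^{-1}\lambda\rangle .$$

The integrand is uniformly bounded on $[0,\sigma_T]$ for large $T$, and it tends to $1$ uniformly on compact sets. The limit $\nu_K$ of $\nu_T$ has no mass at infinity. So the same integral against $\nu_T$ tends to $\|K\|^2$.

Thus $T^{2H-2}\log V_T(a\tau_T)\to\Psi(a)$. The operator $\mathcal R$ is injective, so $\Psi'(-\infty)=\frac12\|K\|^2$. Lemma 5, Theorem 4(i) and Theorem 5 complete the proof. ∎

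## 8. Proof of Theorem 2

First let $\alpha<0$, and let the entries of $\kappa$ be finite linear combinations of the functions $e^{-jt}$, $j\ge1$. Put $D=I-\alpha\Pi'\Pi$.

The rational matrix function $I-\alpha G^*G$ is at least $I$ and tends to $D$ at infinity. Rational spectral factorization [Y] gives

$$I-\alpha G^*G=U^*U,\qquad U=D^{1/2}+\hat g .$$

Here $U$ and $U^{-1}$ are rational in $z=i\omega$, and bounded and analytic on $\operatorname{Re}z\ge0$. The function $g\in L^2(\mathbb R_+)$ is real. Expanding the factorization gives

$$U^*\hat g+\alpha G^*\hat K=-\hat g^*D^{1/2}-\alpha\hat K^*\Pi. \tag{11}$$

The right side is orthogonal to the Hardy space $H^2$.

Let $M=\langle K,(I-\alpha\mathcal G\mathcal G^*)^{-1}K\rangle$, a $d\times d$ matrix. The left side of (1) is $\frac\alpha2\operatorname{tr}M$. Take frequency inner products with respect to $d\omega/2\pi$. For $e\in\mathbb R^d$, equations (7) and (11), together with $UH^2=H^2$, give

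$$\begin{aligned}\alpha\,e'Me&=\alpha\|Ke\|^2+\max_{\hat v\in H^2}\big\{2\langle\alpha G^*\hat Ke,\hat v\rangle-\|U\hat v\|^2\big\}\\&=\alpha\|Ke\|^2+\max_{w\in H^2}\big\{-2\langle\hat ge,w\rangle-\|w\|^2\big\}\\&=\alpha\|Ke\|^2+\|ge\|^2 .\end{aligned}$$

Summing over the columns $e$ of $D^{-1/2}$ gives

$$\alpha\operatorname{tr}(D^{-1}M)=\alpha\|KD^{-1/2}\|^2+\|gD^{-1/2}\|^2.$$

Next multiply (11) by $D^{-1}$ and take traces. Since $D^{-1}\Pi'=\Pi'/(1-\alpha)$,

$$\alpha|\hat KD^{-1/2}|^2+|\hat gD^{-1/2}|^2=-2\operatorname{Re}\operatorname{tr}(D^{-1/2}\hat g)-\frac{2\alpha}{1-\alpha}\operatorname{Re}\operatorname{tr}(\hat K\Pi').$$

The function $\log\det(D^{-1/2}U)-\operatorname{tr}(D^{-1/2}\hat g)$ is analytic and $O(|z|^{-2})$ in the right half-plane. By Cauchy's theorem its integral over the imaginary axis vanishes. Also $|\det(D^{-1/2}U)|^2=\det\frac{I-\alpha f}{1-\alpha}$.

Write the bracket in (1) as $\Phi_\alpha(\hat K(\omega))$. The preceding facts combine to give

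$$\alpha\operatorname{tr}(D^{-1}M)=-\frac1{2\pi}\int\Phi_\alpha(\hat K)\,d\omega .$$

Since $K=\kappa C$, we have $M=C'M_0C$ for some matrix $M_0$. Also $D^{-1}=I+\frac\alpha{1-\alpha}\Pi'\Pi$. Hence

$$\operatorname{tr}(D^{-1}M)=\frac{1-\alpha+\alpha\rho^2}{1-\alpha}\operatorname{tr}M .$$

This proves (1) for these kernels.

Such $\kappa$ are dense in $L^2$. The left side of (1) is continuous in $K$ by Lemmas 3 and 4. The smooth function $\Phi_\alpha$ vanishes at $0$ together with its first derivatives, and it grows at most linearly. Thus $|\Phi_\alpha(Z)|\le\mathrm{const}\,|Z|^2$, and the right side is continuous in $K$ too. So (1) holds for every $\kappa\in L^2$ and every $\alpha<0$.

If $f_{\max}<\infty$, then $\nu_K$ lives on $[0,f_{\max}]$ and $\hat K$ is bounded. The quadratic bound on $\Phi_\alpha(\hat K)$ then holds locally uniformly for complex $\alpha$ near $(-\infty,1/f_{\max})$. Both sides of (1) are analytic there, so the identity extends. ∎

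## 9. Proof of Proposition 1

**Assumption (A1).** It is immediate in (E2). In (E1),

$$\|k-k^0\|_2^2=\int_0^T\!\!\int_t^\infty|K(s)|^2\,ds\,dt=o(T).$$

In (E3), the law of $O-O_0$ on $[0,T]$ is absolutely continuous with respect to Wiener measure, because its drift is square integrable. Being Gaussian, it is equivalent to Wiener measure.

Let $\tilde y_t$ be the conditional mean of $y_t$ given the observations on $[0,t]$, and put $\epsilon_t=y_t-\tilde y_t$. By Hitsuda's theorem, the innovation process $dB=dW+\epsilon\,dt$ is a Brownian motion that generates the investor's filtration, and $\tilde y_t=\int_0^tk^O(t,s)\,dB_s$. So the market has the required form, driven by $B$, with $k=\Pi k^O$.

Differentiating $E[\tilde y_tB_s']=E[y_tB_s']$ in $s$ gives

$$k^O(t,s)=K^O(t-s)+E[y_t\epsilon_s'].$$

By stationarity and martingale convergence, $E|\epsilon_s|^2\to0$. Hence $k^O(t,t-\cdot)\to K^O$ in $L^2[0,L]$ for every $L$. Moreover $\|k^O(t,\cdot)\|^2=E|\tilde y_t|^2\le\|K^O\|^2$. The convergence therefore holds in $L^2(\mathbb R_+)$, which gives (A1).

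**The value of $\sigma$.** In (E1) and (E3), use (10). In (E2), $G_T$ is the compression to $[0,T]$ of the Fourier multiplier $G$. In each case, translation invariance and the density of compactly supported functions give $\sigma=f_{\max}$.

**Assumption (A2).** Case 1 is trivial. In (E1) and (E3), put $x=\lambda1_{[0,T]}/\sqrt T$ and $A=I+\gamma f$. By (10),

$$\langle x,(I+\gamma\Sigma_T)^{-1}x\rangle=\sup_{\varphi\in L^2[0,T]}\int\big(2\operatorname{Re}\hat x^*\hat\varphi-\hat\varphi^*A\hat\varphi\big)\frac{d\omega}{2\pi}\le\int\hat x^*A^{-1}\hat x\,\frac{d\omega}{2\pi}.$$

The right side is a Fejér mean of $\lambda'A^{-1}\lambda$ at $0$. It tends to $0$ in case 3, and to $\lambda'A(0)^{-1}\lambda$ in case 2. In case 2, the choice $\varphi=A(0)^{-1}x$ gives the matching lower bound. Fejér's theorem applies there because $f/(1+\omega^2)$ is integrable. These limits, for all $\gamma>0$, identify $\mu$.

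In (E2) with $K\in L^1$, the operators $G_T$ are uniformly bounded. On constant functions, $G_T$ and $G_T^*$ act as $G(0)$ and $G(0)'$, up to errors of norm $o(\sqrt T)$. So $\Sigma_T$ acts as $f(0)$ up to such errors. The moments of the spectral measure at $x$ therefore converge to $\lambda'f(0)^j\lambda$. ∎
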